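\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Si}{\Sigma}
\newcommand{\Th}{\Theta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Alexandrov-Fenchel inequalities in de Sitter space]{Alexandrov-Fenchel inequalities for $k$-convex spacelike hypersurfaces in de Sitter space}
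\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among the closed, spacelike and $k$-convex hypersurfaces of given area in the upper half of de Sitter space, precisely the totally umbilic ones maximise the total $k$-th mean curvature and the associated quermassintegral. This settles the comparisons with area and volume in a conjecture of Hu and Li, which were known for $k\leq 2$ or under additional curvature assumptions. The proof uses a locally constrained inverse curvature flow that mixes two curvature functions with a weight depending on the support function. For cocompact, strictly $k$-convex hypersurfaces of Minkowski space the method yields the complete family of Alexandrov-Fenchel inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov-Fenchel inequalities compare the quermassintegrals of a convex body with those of a ball. Since these quantities are curvature integrals, one would like to know how much convexity is really needed. In Euclidean space, Guan and Li \cite{GL09} showed that the inequalities for the total $k$-th mean curvature hold for starshaped $k$-convex hypersurfaces. In hyperbolic space the whole family was proved for horospherically convex bodies by Wang and Xia \cite{WX}, and very recently for all convex bodies by Wei and Zhang \cite{WZ}. The convex case in the sphere is due to Luo, Wei and Zhou \cite{LWZ}.

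This paper deals with the corresponding problem in de Sitter space
\[
\bbS^{n,1}=\{x\in\R^{n+1,1}\colon \ip{x}{x}=1\}
=\{(\sinh r,\cosh r\,\theta)\colon r\in\R,\ \theta\in\bbS^n\},
\]
whose upper half $\{r>0\}$ we denote by $\bbS^{n,1}_+$. The Gauss map identifies its strictly convex spacelike hypersurfaces with strictly convex hypersurfaces of hyperbolic space. Without convexity the Gauss image has singularities, and the problem has to be treated in the Lorentzian setting.

\begin{defn}
Let $H_j$ be the $j$-th elementary symmetric polynomial of $n$ variables, normalised by $H_j(1,\dots,1)=1$, and let
\[
\Gamma_k=\{\ka\in\R^n\colon H_1(\ka)>0,\dots,H_k(\ka)>0\}.
\]
A smooth spacelike hypersurface is \emph{$k$-convex} if its principal curvatures with respect to the future directed normal lie in $\bar\Gamma_k$. It is \emph{strictly $k$-convex} if they lie in $\Gamma_k$.
\end{defn}

Our sign convention gives the slice $\{r=\rho\}$ the principal curvatures $\tanh\rho$. For $n\geq 2$, a closed connected spacelike hypersurface $\Si\subset\bbS^{n,1}_+$ covers $\bbS^n$ under the projection and is therefore a graph. Let $\widehat\Si$ be the region between $\{r=0\}$ and $\Si$, and put $\omega_n=|\bbS^n|$. The quermassintegrals of $\Si$ are
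\begin{equation}\label{Def-W}
\begin{gathered}
W_0=|\widehat\Si|,\qquad W_1=\frac{|\Si|-\omega_n}{n},\\
W_{j+1}=\frac1{n-j}\Big(\int_\Si H_j-jW_{j-1}\Big),\quad 1\le j\le n-1.
\end{gathered}
\end{equation}
We write $w_j(\rho)$ for the value of $W_j$ on $\{r=\rho\}$. These functions are increasing bijections of $(0,\infty)$, see \eqref{wj}. The conjecture of Hu and Li \cite{HL}, see also \cite{Ma2}, predicts that a $k$-convex hypersurface satisfies
\begin{equation}\label{Conj}
W_{k+1}(\Si)\le (w_{k+1}\circ w_l^{-1})(W_l(\Si)),\qquad 0\le l\le k.
\end{equation}

Lambert and Scheuer \cite{LS} proved the isoperimetric inequality
\begin{equation}\label{Iso}
W_1(\Si)\le (w_1\circ w_0^{-1})(W_0(\Si))
\end{equation}
for all closed connected spacelike $\Si\subset\bbS^{n,1}_+$. The comparison with area, $l=1$, was obtained by Scheuer \cite{Sch} for $k=1$ and by Ma \cite{Ma2} for $k=2$. For larger $k$ the earlier results need stronger hypotheses: strict convexity in \cite{HL} and, through duality, in \cite{WZ}, or a pinching condition in \cite{Ma1}. We prove the comparisons with area and volume for every $k$ under $k$-convexity alone.

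\begin{thm}\label{Main}
Let $2\le k\le n-1$ and let $\Si\subset\bbS^{n,1}_+$ be a closed, connected, spacelike and $k$-convex hypersurface. Then $|\Si|>\omega_n$ and
\[
W_{k+1}(\Si)\le (w_{k+1}\circ w_l^{-1})(W_l(\Si)),\qquad l=0,1.
\]
In either inequality, equality holds if and only if $\Si$ is totally umbilic, that is, the image of a slice under an isometry of $\bbS^{n,1}$.
\end{thm}

\begin{rem}
The theorem is new for $3\le k\le n-1$. We do not prove the intermediate cases $2\le l\le k$ of \eqref{Conj}.
\end{rem}

In terms of curvature integrals the result takes an explicit form.

\begin{cor}\label{Main-Cor}
Every $\Si$ as in Theorem \ref{Main} satisfies
\[
\int_\Si H_k\le |\Si|\left(1-\Big(\frac{\omega_n}{|\Si|}\Big)^{\frac2n}\right)^{\frac k2},
\]
with equality if and only if $\Si$ is totally umbilic.
\end{cor}

In the flat counterpart of the problem we also reach the intermediate cases. Let $M=\bbH^n/G$ be a closed hyperbolic manifold. The quotient by $G$ of the interior of the future light cone in $\R^{n,1}$ is $(0,\infty)\times M$ with the metric $-dr^2+r^2g_M$.

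\begin{thm}\label{Flat}
Let $2\le k\le n-1$ and let $\Si$ be a strictly $k$-convex spacelike graph over $M$ in this spacetime. Then
\[
\Big(\frac1{|M|}\int_\Si H_k\Big)^{\frac1{n-k}}\le\Big(\frac1{|M|}\int_\Si H_l\Big)^{\frac1{n-l}},\qquad 0\le l<k,
\]
with equality if and only if $r$ is constant on $\Si$.
\end{thm}

For convex hypersurfaces these inequalities belong to Fillastre's theory of Fuchsian convex bodies \cite{Fil}. Inverse curvature flows of cocompact hypersurfaces are studied in \cite{LWY}.

Our method builds on the idea by which Scheuer, Wang and Xia \cite{SWX} proved Alexandrov-Fenchel inequalities for free boundary hypersurfaces in a ball, and which goes back to Guan and Li \cite{GL15} and Brendle, Guan and Li \cite{BGL}. One constrains an inverse curvature flow by the normal component of a conformal Killing field. The Minkowski identities of this field and Newton's inequalities make the quermassintegrals monotone, and the model hypersurfaces are static barriers.

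In de Sitter space the field is $X=\cosh r\,\del_r$. With $V=\sinh r$ and the support function $u=-\ip X\nu$, the identities read
\[
\int_\Si uH_j=\int_\Si VH_{j-1}.
\]
They suggest the speed $u-V/F$ with a curvature function $F$ of degree one, as in \cite{Sch,Ma1,Ma2}. The obstacle is the curvature estimate. Because of the sign in the Lorentzian Gauss equation, the evolution of the largest principal curvature $\ka$ contains the term $+2(V/F)\ka^2$.

To remove this term we use that the Minkowski identities are applied only to the summand $u$ of the speed. For the monotonicity we need, $1/F$ may be replaced by any function with values between $1/H_1$ and $H_{k-1}/H_k$. In particular this function may depend on the normal. We choose
\begin{equation}\label{Flow-Intro}
\dot x=\left(u-V\Big(\e\,\frac{H_{k-1}}{H_k}+(1-\e)H_k^{-\frac1k}\Big)\right)\nu,
\qquad \e=\frac12\Big(\frac uU\Big)^3,
\end{equation}
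where $U$ is the initial maximum of $u$. Where $\ka$ is large, $H_k^{-1/k}$ is negligible, and the cubic weight changes the coefficient $+2$ into $-1$. It is known from prescribed curvature equations that a convex, superlinear dependence on the tilt of the normal helps with curvature estimates, cf. \cite{Hua,BC}. The point of \eqref{Flow-Intro} is to create such a dependence while keeping the monotonicity, the barriers and the gradient estimate.

Section \ref{QM} contains the notation and the variational formulas. In Section \ref{Sec:Flow} we show that \eqref{Flow-Intro} deforms every strictly $k$-convex graph into a slice. Theorem \ref{Main} and its corollary follow in Section \ref{Sec:Proof}, and Theorem \ref{Flat} is proved in Appendix A.

\section{Quermassintegrals}\label{QM}

\subsection*{Notation and basic identities}
We treat both ambient spaces at once. Let $N=(0,\infty)\times M$ carry the metric $-dr^2+\vt(r)^2g_M$ of constant curvature $K$, where either
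\[
K=1,\quad M=\bbS^n,\quad \vt=\cosh r
\qquad\text{or}\qquad
K=0,\quad M=\bbH^n/G,\quad \vt=r.
\]
Put $V=\vt'>0$ and let $\Th$ be a primitive of $\vt$. The field $X=\vt\del_r=-\bar\n\Th$ satisfies $\bar\n X=V\id$, and $dV=K\,d\Th$.

Let $\Si$ be a spacelike graph over $M$ with induced metric $g$, connection $\n$ and future directed unit normal $\nu$. The second fundamental form $h$ and the Weingarten operator $\cW=(h^i_j)$ are given by
\[
\bar\n_YZ=\n_YZ+h(Y,Z)\nu,\qquad \bar\n_Y\nu=\cW(Y).
\]
Indices after a semicolon denote covariant derivatives, and we identify symmetric bilinear forms with endomorphisms. The tensor $h$ is Codazzi, and two principal directions span a plane of sectional curvature $K-\ka_i\ka_j$. In an orthonormal basis of principal directions, the Ricci identity therefore gives
\begin{equation}\label{Simons}
h_{ii;11}=h_{11;ii}+(\ka_i-\ka_1)(K-\ka_1\ka_i).
\end{equation}
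If $D$ is the connection of $M$, the support function is
\[
u=-\ip X\nu=\frac{\vt}{\sqrt{1-\vt^{-2}|Dr|^2}}\ge\vt .
\]

\begin{lemma}
We have $u^2=\vt^2+|\n\Th|^2$ and
\begin{gather}
\n^2\Th=u\cW-V\id,\qquad \n u=\cW(\n\Th),\label{Hess}\\
\n^2u=\n_{\n\Th}\cW+u\cW^2-V\cW,\label{Hess-u}\\
\int_\Si uH_j=\int_\Si VH_{j-1},\qquad 1\le j\le n.\label{Mink}
\end{gather}
\end{lemma}

\begin{proof}
Along $\Si$ we have $X=u\nu-\n\Th$. Taking the norm gives the first claim, and differentiating gives \eqref{Hess}. Another differentiation and the Codazzi equation give \eqref{Hess-u}. The tensors $\del H_j/\del h_{ab}$ are divergence free. With $\del_i=\del/\del\ka_i$ we also have
\begin{equation}\label{Traces}
\begin{gathered}
\sum_i\del_iH_j=jH_{j-1},\qquad \sum_i\ka_i\del_iH_j=jH_j,\\
\sum_i\ka_i^2\del_iH_j=nH_1H_j-(n-j)H_{j+1}.
\end{gathered}
\end{equation}
Contracting $\n^2\Th$ with $\del H_j/\del h_{ab}$ and integrating gives \eqref{Mink}.
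\end{proof}

\subsection*{Two curvature functions}
From now on $2\le k\le n-1$. On $\Gamma_k$ we set
\[
Q=\frac{H_k}{H_{k-1}},\qquad P=H_k^{\frac1k}.
\]
Both are positive and homogeneous of degree one, have positive partial derivatives, and are concave, also as functions of a symmetric matrix, cf. \cite[Ch.~XV]{Lie}. The Newton-Maclaurin inequalities say that on $\Gamma_k$
\begin{equation}\label{Newton}
\frac{H_{k+1}}{H_k}\le\frac{H_k}{H_{k-1}}\le\dots\le\frac{H_2}{H_1}\le H_1,\qquad Q\le P\le H_1,
\end{equation}
and equality in any of them implies $\ka_1=\dots=\ka_n$.

\begin{lemma}\label{Algebra}
On $\Gamma_k$, each $F\in\{Q,P\}$ satisfies
\begin{equation}\label{F-traces}
\frac1Q\le\sum_i\del_i\log F\le\frac kQ,\qquad \sum_i\ka_i^2\del_i\log F\ge F.
\end{equation}
For $F=P$ the last inequality is strict unless all $\ka_i$ agree. Moreover
\begin{equation}\label{P-large}
|\ka|\le nH_1\le nP^kQ^{1-k}.
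\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Traces},
\begin{align*}
\sum_i\del_i\log Q&=\frac kQ-(k-1)\frac{H_{k-2}}{H_{k-1}},\qquad \sum_i\del_i\log P=\frac1Q,\\
\sum_i\ka_i^2\del_i\log Q&=Q+(n-k)\Big(Q-\frac{H_{k+1}}{H_k}\Big),\\
\sum_i\ka_i^2\del_i\log P&=H_1+\frac{n-k}{k}\Big(H_1-\frac{H_{k+1}}{H_k}\Big).
\end{align*}
Hence \eqref{Newton} gives the first two claims. For \eqref{P-large} use $|\ka|^2=n^2H_1^2-n(n-1)H_2$, $H_2>0$ and $H_k\ge H_1Q^{k-1}$.
\end{proof}

\subsection*{Variation of the quermassintegrals}
We extend \eqref{Def-W} to both values of $K$ by
\[
W_0=|\widehat\Si|,\qquad W_1=\frac{|\Si|-K|M|}n,\qquad
W_{j+1}=\frac1{n-j}\Big(\int_\Si H_j-KjW_{j-1}\Big).
\]

\begin{prop}\label{Variation}
Along a variation $\dot x=f\nu$ we have
\begin{equation}\label{Basic-Ev}
\dot\Th=uf,\qquad \dot u=Vf+\ip{\n f}{\n\Th},\qquad \dot\cW=\n^2f+f(K\id-\cW^2)
\end{equation}
and
\begin{equation}\label{Var-W}
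\del_tW_j=\int_{\Si_t}H_jf,\qquad 0\le j\le n.
\end{equation}
\end{prop}

\begin{proof}
The equations $\dot g=2fh$, $\dot\nu=\n f$ and the one for $\cW$ are standard, cf. \cite[Ch.~2]{Ger}. The equations for $\Th$ and $u$ follow from $X=-\bar\n\Th$ and $\bar\n X=V\id$. Integration by parts and \eqref{Traces} give
\[
\del_t\int_{\Si_t}H_j=\int_{\Si_t}\big((n-j)H_{j+1}+KjH_{j-1}\big)f.
\]
Since $\del_tW_0=\int_{\Si_t}f$, we obtain \eqref{Var-W} by induction.
\end{proof}

On slices all $W_j$ tend to zero as $r\to0$, and so
\begin{equation}\label{wj}
w_j(\rho)=|M|\int_0^\rho\vt^{n-j}(\vt')^j\,dr.
\end{equation}

\section{The curvature flow}\label{Sec:Flow}

In this section $\Si_0\subset N$ is a strictly $k$-convex spacelike graph. For constants $c\in\{0,1\}$, $\al\ge1$ and $U\ge\max_{\Si_0}u$, consider
\begin{equation}\label{Flow-Gen}
\begin{gathered}
\dot x=f\nu,\qquad f=cu-\Psi,\\
\Psi=V\Big(\frac\e{Q^\al}+\frac{1-\e}{P^\al}\Big),\qquad \e=\frac12\Big(\frac uU\Big)^{\al+2}.
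\end{gathered}
\end{equation}
Our main object is the \emph{constrained flow}, for which
\[
c=1,\qquad \al=1,\qquad U=\max_{\Si_0}u.
\]
This is \eqref{Flow-Intro}. The choice $c=0$, $\al=k$ is used only in the appendix.

By a solution we mean a smooth family of strictly $k$-convex spacelike graphs in $N$ on which $\e<1$. On a solution,
\begin{equation}\label{Window}
\frac V{P^\al}\le\Psi\le\frac V{Q^\al}\le\frac\Psi\e.
\end{equation}
For the graph function, \eqref{Flow-Gen} becomes
\begin{equation}\label{Scalar}
\del_tr=\frac\vt u f,
\end{equation}
where $h$ equals $\frac u\vt D^2r$ plus terms of lower order. This equation is parabolic and concave in $D^2r$. Hence a solution exists on a maximal interval $[0,T^*)$.

\subsection*{Monotonicity}

\begin{prop}\label{Monotone}
Along the constrained flow, $W_1$ is non-increasing, while $W_k$ and $W_{k+1}$ are non-decreasing.
\end{prop}

\begin{proof}
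Put $y=\Psi/V$. By \eqref{Var-W} and \eqref{Mink},
\[
\del_tW_j=\int_{\Si_t}V(H_{j-1}-yH_j),\qquad 1\le j\le n.
\]
By \eqref{Window} and \eqref{Newton} we have $1/H_1\le y\le H_{k-1}/H_k$. This settles $j=1$ and $j=k$. For $j=k+1$ use $yH_{k+1}\le yQH_k\le H_k$.
\end{proof}

\subsection*{Barriers}

\begin{lemma}\label{Barriers}
At a spatial maximum of $r$ we have $\Psi\ge V(\vt/V)^\al$, and at a spatial minimum the reverse inequality holds. In particular, along the constrained flow $\max r$ is non-increasing and $\min r$ is non-decreasing.
\end{lemma}

\begin{proof}
At a maximum, $u=\vt$ and \eqref{Hess} gives $\cW\le(V/\vt)\id$. Hence $Q,P\le V/\vt$, which is the claimed bound. For the constrained flow it says that $f\le0$. At a minimum all inequalities are reversed.
\end{proof}

\subsection*{Evolution equations}
We regard $\Psi$ as a function of the independent variables $(\cW,u,V)$ and put
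\[
a^{ij}=-\frac{\del\Psi}{\del h_{ij}},\qquad T=a^{ij}g_{ij},\qquad S=a^{ij}h_{im}h^m_j,\qquad B=u\frac{\del\Psi}{\del u}.
\]
Then $(a^{ij})$ is positive definite, $a^{ij}h_{ij}=\al\Psi$, and
\begin{equation}\label{B}
B=(\al+2)V\e\,(Q^{-\al}-P^{-\al})=(\al+2)(\Psi-VP^{-\al}).
\end{equation}
Thus $0\le B\le(\al+2)\Psi$. From \eqref{F-traces} we get
\begin{equation}\label{ST}
\frac{\al\Psi}Q\le T\le\frac{k\al\Psi}Q,\qquad
S\ge\al V\big(\e Q^{1-\al}+(1-\e)P^{1-\al}\big).
\end{equation}
Define
\[
\cL=\del_t-a^{ij}\n^2_{ij}-\Big(c-\frac Bu\Big)\n_{\n\Th}.
\]

\begin{prop}
Along \eqref{Flow-Gen} the following equations hold.
\begin{enumerate}[(i)]
\item The support function and the speed satisfy
\begin{align}
\cL u&=u(cV-S)+(\al-1)V\Psi-K\frac\Psi V|\n\Th|^2,\label{Ev-u}\\
\cL f&=f\Big(cV-S+KT-\frac{VB}u-K\frac{u\Psi}V\Big).\label{Ev-f}
\end{align}
\item The function $z=\Psi/u$ satisfies
\begin{equation}\label{Ev-z}
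\cL z=(c-z)\Big(K\Big(\frac{\vt^2z}V-T\Big)+\frac{VB}u+(\al-1)Vz\Big)+\frac2ua^{ij}u_{;i}z_{;j}.
\end{equation}
\item In an orthonormal basis of principal directions,
\begin{equation}\label{Ev-h}
\begin{aligned}
\cL h^1_1={}&\big((\al+1)\Psi-B\big)\ka_1^2-\Psi''+K(\al\Psi+cu)\\
&-\Big(S+KT+cV-\frac{VB}u+K\frac{u\Psi}V\Big)\ka_1,
\end{aligned}
\end{equation}
where primes denote derivatives at $s=0$ along the straight line
\[
s\mapsto(\cW+s\n_1\cW,\ u+su_{;1},\ V+sV_{;1}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The partial derivatives of $f$ with respect to $h_{ij}$, $u$ and $V$ are $a^{ij}$, $c-B/u$ and $-\Psi/V$. Hence \eqref{Basic-Ev} and \eqref{Hess-u} give
\begin{align*}
\dot u&=Vf+a^{ij}\n_{\n\Th}h_{ij}+\Big(c-\frac Bu\Big)\ip{\n u}{\n\Th}-K\frac\Psi V|\n\Th|^2,\\
a^{ij}u_{;ij}&=a^{ij}\n_{\n\Th}h_{ij}+uS-\al V\Psi,\\
\dot f&=a^{ij}f_{;ij}+f(KT-S)+\Big(c-\frac Bu\Big)\big(Vf+\ip{\n f}{\n\Th}\big)-K\frac\Psi Vuf.
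\end{align*}
Both equations follow.

(ii) We have $f/u=c-z$ and
\[
\cL\frac fu=\frac{\cL f}u-\frac{f\cL u}{u^2}+\frac2ua^{ij}u_{;i}\Big(\frac fu\Big)_{;j}.
\]
Insert (i) and use $u^2-|\n\Th|^2=\vt^2$.

(iii) By \eqref{Basic-Ev} and the chain rule,
\[
\dot h^1_1=a^{ij}h_{ij;11}+\Big(c-\frac Bu\Big)u_{;11}-\frac\Psi VV_{;11}-\Psi''+f(K-\ka_1^2).
\]
From \eqref{Simons}, \eqref{Hess} and \eqref{Hess-u} we have
\begin{align*}
a^{ij}h_{ij;11}&=a^{ij}h_{11;ij}+\al\Psi(K+\ka_1^2)-(KT+S)\ka_1,\\
u_{;11}&=\n_{\n\Th}h_{11}+u\ka_1^2-V\ka_1,\\
V_{;11}&=K(u\ka_1-V).
\end{align*}
Collecting the powers of $\ka_1$ gives \eqref{Ev-h}.
\end{proof}

\subsection*{Gradient and speed estimates}

\begin{prop}\label{Speed}
Along the constrained flow we have $u\le U$, and $\Psi$ stays between two positive constants which depend only on $\Si_0$.
\end{prop}

\begin{proof}
By Lemma \ref{Barriers}, $\vt$ and $V$ have positive lower bounds $\vt_0$ and $V_0$ and are bounded above. Since $\al=1$, \eqref{ST} and \eqref{Window} give
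\begin{equation}\label{ST1}
S\ge V,\qquad \frac{\Psi^2}V\le T\le\frac{k\Psi^2}{\e V}.
\end{equation}

(i) By \eqref{Ev-u} and \eqref{ST1}, $\cL u\le0$. So $\max u$ is non-increasing, and
\[
\e_0:=\frac12\Big(\frac{\vt_0}U\Big)^3\le\e\le\frac12.
\]

(ii) For the upper bound consider a spatial maximum of $y=\Psi/V$. There $\n y=0$ and $\n^2y\le0$. Inserting $f=u-Vy$ into \eqref{Basic-Ev} and using \eqref{Hess} and \eqref{Hess-u}, we find
\begin{align*}
\dot\cW&\ge\n_{\n\Th}\cW+\Psi\cW^2-V\cW+Ku(\id-y\cW),\\
\dot u&\le\ip{\n u}{\n\Th}+Vf.
\end{align*}
Now $y$ is a function of $(\cW,u)$ with partial derivatives $-a^{ij}/V$ and $B/(uV)\ge0$. Hence, by \eqref{ST1},
\[
V\dot y\le V\ip{\n y}{\n\Th}-\Psi(S-V)-Ku\Big(T-\frac{\Psi^2}V\Big)+\frac{VB}uf\le\frac{VB}uf.
\]
If $y\ge U/V_0$, then $f\le0$. Therefore $y\le\max\{\max_{\Si_0}y,\,U/V_0\}$.

(iii) For the lower bound, note that $T\le kU^2z^2/(\e_0V)$ by \eqref{ST1}. So \eqref{Ev-z} gives $\dot z\ge0$ at every spatial minimum of $z$ at which
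\[
z\le z_0:=\min\Big\{1,\frac{\e_0\vt_0^2}{kU^2}\Big\}.
\]
It follows that $z\ge\min\{\min_{\Si_0}z,\,z_0\}$, and $\Psi\ge\vt_0z$.
\end{proof}

\subsection*{Curvature estimates}
The next estimate is the reason for the weight $\e$.

\begin{prop}\label{Curvature}
Suppose that a solution of \eqref{Flow-Gen} on $[0,\tau)$, $\tau\le\infty$, satisfies
\[
u\le U,\qquad \Lambda^{-1}\le r\le\Lambda,\qquad \Lambda^{-1}\le\Psi\le\Lambda
\]
for some $\Lambda>0$. Then the principal curvatures stay in a compact subset of $\Gamma_k$, and all derivatives of $r$ are bounded on $[0,\tau)$. If $\tau<\infty$, the solution extends beyond $\tau$.
\end{prop}

\begin{proof}
We write $C$ for constants depending only on $n,\al,U$ and $\Lambda$. We have $C^{-1}\le\e\le\frac12$, and so $C^{-1}\le Q\le C$ by \eqref{Window}.

Let $\tau'<\tau$ and suppose that the largest principal curvature attains its maximum over $[0,\tau']\times M$ at a positive time, with value $\ka_1\ge1$. At this point choose normal coordinates in which $h$ is diagonal and $h_{11}=\ka_1$. The function $h_{11}/g_{11}$ has a maximum there. Its time derivative and its first two covariant derivatives at the point agree with those of the tensor component $h^1_1$. Hence $\cL h^1_1\ge0$.

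By \eqref{P-large},
\begin{equation}\label{P-small}
P^{-\al}\le C\ka_1^{-\frac1k},
\end{equation}
and by \eqref{B} the leading coefficient in \eqref{Ev-h} is
\begin{equation}\label{Leading}
(\al+1)\Psi-B=-\Psi+(\al+2)VP^{-\al}\le-\Lambda^{-1}+C\ka_1^{-\frac1k}.
\end{equation}

Next we bound $\Psi''$ from below. Let $E=F^{-\al}$ with $F\in\{Q,P\}$. The concavity of $F$ gives $E''\ge\frac{\al+1}\al(E')^2/E$. For a positive function $\phi$ of $(u,V)$, completing the square in $E'$ yields
\begin{equation}\label{Square}
(\phi E)''=\phi E''+2\phi'E'+\phi''E\ge E\Big(\phi''-\frac\al{\al+1}\frac{(\phi')^2}\phi\Big).
\end{equation}
By \eqref{Hess} and $|\n\Th|\le U$ we have $|u_{;1}|\le C\ka_1$ and $|V_{;1}|\le C$. For $\phi=V\e$ the bracket in \eqref{Square} equals
\[
\frac{V\e}{\al+1}\left((\al+2)\frac{u_{;1}^2}{u^2}+2(\al+2)\frac{u_{;1}V_{;1}}{uV}-\al\frac{V_{;1}^2}{V^2}\right)\ge-C.
\]
For $\phi=V(1-\e)\ge V/2$ the bracket is at least $-C\ka_1^2$. With \eqref{P-small} we obtain
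\[
\Psi''\ge-CQ^{-\al}-C\ka_1^2P^{-\al}\ge-C\ka_1^{2-\frac1k}.
\]

Since $S,T\ge0$ and $B\le C$, the remaining terms of \eqref{Ev-h} are at most $C\ka_1$. Together with \eqref{Leading} this gives
\[
0\le\cL h^1_1\le-\Lambda^{-1}\ka_1^2+C\ka_1^{2-\frac1k},
\]
so $\ka_1\le C$.

Thus $H_1$ is bounded on $[0,\tau)$, and so is $|\ka|$ by \eqref{P-large}. As $H_j\ge Q^j\ge C^{-1}$ for $j\le k$, the principal curvatures stay in a compact subset of $\Gamma_k$. The graphs are uniformly spacelike because $u\le U$. So \eqref{Scalar} is a concave, uniformly parabolic equation whose solution is bounded in $C^2$. The estimates of Krylov \cite{Kry} and Schauder bound all higher derivatives. If $\tau<\infty$, the graphs converge smoothly to a strictly $k$-convex graph with $\e\le\frac12$, from which the flow can be continued.
\end{proof}

\begin{thm}\label{Convergence}
The constrained flow from any strictly $k$-convex spacelike graph $\Si_0\subset N$ exists for all times. It converges smoothly to a slice $\{r=\rho\}$ with $\rho\ge\min_{\Si_0}r$.
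\end{thm}

\begin{proof}
Lemma \ref{Barriers} and Propositions \ref{Speed} and \ref{Curvature} give $T^*=\infty$ and uniform estimates of all orders. Let $t_i\to\infty$. A subsequence of the solutions $r(t_i+\cdot,\cdot)$ converges locally smoothly to a solution of \eqref{Scalar}. Since $\max u$ is monotone along the original flow, it is constant in time on the limit. By $\cL u\le0$ and the strong maximum principle, $u$ is constant on the limit.

Now \eqref{Ev-u} and \eqref{ST1} give $S=V$. By the strictness in Lemma \ref{Algebra}, the limit hypersurfaces are totally umbilic. Then $0=\n u=H_1\n\Th$, so they are slices. Finally, $\max r$ and $\min r$ are monotone, so the limit slice does not depend on the sequence.
\end{proof}

\section{Proof of the main results}\label{Sec:Proof}

We first record two statements which hold for both values of $K$.

\begin{prop}\label{Area}
A strictly $k$-convex spacelike graph $\Si\subset N$ satisfies $W_1(\Si)\ge w_1(\min_\Si r)$ and
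\begin{equation}\label{Area-Ineq}
W_j(\Si)\le(w_j\circ w_1^{-1})(W_1(\Si)),\qquad 1\le j\le k+1.
\end{equation}
\end{prop}

\begin{proof}
Let $\{r=\rho\}$ be the limit of the constrained flow from $\Si$. Proposition \ref{Monotone} gives $W_1(\Si)\ge w_1(\rho)$, and $W_j(\Si)\le w_j(\rho)$ for $j=k,k+1$. For $2\le j<k$ apply the same argument with $j$ in place of $k$. The case $j=1$ is trivial.
\end{proof}

The second statement handles equality. Its first half is the open and closed argument of \cite{GL09}, which is also used in \cite{SWX}.

\begin{lemma}\label{Rigidity}
Let $\Si\subset N$ be a $k$-convex spacelike graph and let $\Si_+$ be the set where $\ka\in\Gamma_k$. Suppose that $H_{k+1}=\la^{k+1-l}H_l$ on $\Si_+$ for some $1\le l\le k$ and some constant $\la>0$. Then $\Si$ is totally umbilic.
\end{lemma}

\begin{proof}
The set $\Si_+$ is open, and by \eqref{Hess} it contains the minimum points of $r$. On $\Si_+$ the quotients $q_j=H_j/H_{j-1}$ satisfy
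\[
q_1\ge\dots\ge q_{k+1}>0,\qquad q_{l+1}\cdots q_{k+1}=\la^{k+1-l}.
\]
Hence $q_l\ge\la$ and
\begin{equation}\label{Rig}
H_k=\frac{q_l}{q_{k+1}}\la^{k+1-l}H_{l-1}\ge\la^{k+1-l}H_{l-1}\ge\la^k.
\end{equation}
Since $H_k$ vanishes on $\del\Gamma_k$, the set $\Si_+$ is closed and so equals $\Si$. By \eqref{Mink},
\[
0=\int_\Si u\big(H_{k+1}-\la^{k+1-l}H_l\big)=\int_\Si V\big(H_k-\la^{k+1-l}H_{l-1}\big).
\]
With \eqref{Rig} this forces $q_l=q_{k+1}$ everywhere, which is a case of equality in \eqref{Newton}.
\end{proof}

\subsection*{Proof of Theorem \ref{Main}}
(i) We approximate $\Si$ by strictly $k$-convex hypersurfaces. Let $\Si_s$ be its image under the flow of $X=u\nu-\n\Th$ for a small time $s>0$. Since $\n^2\Th$ commutes with $\cW$, the tangential part of $X$ contributes $-\n_{\n\Th}\cW$ to $\del_s\cW$. So \eqref{Basic-Ev} and \eqref{Hess-u} with $K=1$ give
\[
\del_s\cW=u\id-V\cW.
\]
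Integrating, we see that $\cW_s=b_1\cW_0+b_2\id$ with positive functions $b_1,b_2$. Hence $\Si_s$ is strictly $k$-convex.

Letting $s\to0$ in Proposition \ref{Area}, we find that $\Si$ satisfies $W_1(\Si)>0$ and \eqref{Area-Ineq}. This proves $|\Si|>\omega_n$ and the inequality for $l=1$. The inequality for $l=0$ follows by \eqref{Iso}, and equality for $l=0$ implies equality for $l=1$.

(ii) Suppose that equality holds for $l=1$, and put $\rho=w_1^{-1}(W_1(\Si))$. Small normal variations with speed $\eta\in C^\infty_c(\Si_+)$ preserve $k$-convexity. Along them, $W_{k+1}-(w_{k+1}\circ w_1^{-1})(W_1)$ is therefore maximal at $\Si$. By \eqref{Var-W} and \eqref{wj},
\[
\int_\Si\big(H_{k+1}-\tanh^k\!\rho\,H_1\big)\eta=0.
\]
As $\eta$ is arbitrary, Lemma \ref{Rigidity} shows that $\Si$ is totally umbilic.

(iii) Conversely, let $\cW=\la\id$. By the Codazzi equation $\la$ is constant, and \eqref{Hess} at the extrema of $r$ gives $0<\la<1$. The vector $\nu-\la x\in\R^{n+1,1}$ is constant, timelike and future directed, and its product with $x$ is $-\la$. Hence $\Si$ is the image under a boost of the slice $\{r=\rho\}$ with $\tanh\rho=\la$.

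Boosts preserve area and curvature integrals. They also preserve the signed volume between a graph and $\{r=0\}$. Indeed, their generators are divergence free, and their flux through $\{r=0\}$ is the integral of a linear function over $\bbS^n$, which vanishes. So $W_j(\Si)=w_j(\rho)$ for all $j$, and equality holds for $l=0$ and $l=1$. \qed

\subsection*{Proof of Corollary \ref{Main-Cor}}
Define $\rho>0$ by $|\Si|=\omega_n\cosh^n\rho$, so that $W_1(\Si)=w_1(\rho)$. By step (i) above, $\Si$ satisfies \eqref{Area-Ineq}. Hence
\[
\int_\Si H_k=(n-k)W_{k+1}+kW_{k-1}\le(n-k)w_{k+1}(\rho)+kw_{k-1}(\rho)=|\Si|\tanh^k\rho,
\]
which is the claimed inequality. Equality forces $W_{k+1}=w_{k+1}(\rho)$, so $\Si$ is totally umbilic. The converse follows from step (iii). \qed

\section{Appendix A. The complete family in Minkowski space}

In this appendix $K=0$, so that $V=1$ and $\vt=r$. For a strictly $k$-convex graph put
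\[
\rho_j=w_j^{-1}(W_j)=\Big(\frac1{|M|}\int_\Si H_{j-1}\Big)^{\frac1{n-j+1}},\qquad 1\le j\le k+1.
\]
Proposition \ref{Area} says that $\rho_j\le\rho_1$. We improve this to $\rho_{k+1}\le\rho_k$ by means of the flow \eqref{Flow-Gen} with
\begin{equation}\label{Second}
c=0,\qquad \al=k,\qquad U=2\max\Big\{\max_{\Si_0}u,\ \max_{\Si_0}Q^{-1}\Big\}.
\end{equation}

\begin{lemma}\label{Collapse}
The flow with the parameters \eqref{Second} exists for all times, and $\max r\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{Ev-f}, $\cL\Psi=-\Psi(S+B/u)\le0$. With \eqref{Window} at $t=0$ this gives $\Psi\le(U/2)^k$.

Suppose that $u$ reaches the value $U$ for the first time at some point. There $\e=\frac12$, so $Q^{-k}\le2\Psi\le U^k$, that is, $uQ\ge1$. By \eqref{ST} and $P\ge Q$ we have $S\ge kQ\Psi$. Then \eqref{Ev-u} gives the contradiction
\[
0\le\cL u\le(k-1-kuQ)\Psi<0.
\]
Hence $u<U$.

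By Lemma \ref{Barriers}, $r$ stays between two positive solutions of $\dot\rho=-\rho^k$. These exist for all $t\ge0$ and tend to zero. At a spatial minimum of $z=\Psi/u$, \eqref{Ev-z} and \eqref{B} give $\dot z\ge-(2k+1)z^2$. So $\Psi\ge rz$ has a positive lower bound on bounded time intervals, and Proposition \ref{Curvature} gives $T^*=\infty$.
\end{proof}

\begin{lemma}\label{Pointwise}
For $\ka\in\Gamma_k$, $\la>0$ and $F\in\{Q,P\}$ we have
\[
\frac{\la H_k-H_{k+1}}{F^k}\ge\frac{\la^k-H_k}{k\la^{k-1}}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\la=1$. By \eqref{Newton}, $H_{k+1}\le FH_k$ and $H_k\ge F^k$. Bernoulli's inequality gives $F^k-kF+k\ge1$. Hence
\[
k\,\frac{H_k-H_{k+1}}{F^k}+H_k\ge\frac{H_k}{F^k}\big(F^k-kF+k\big)\ge1.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{Flat}}
Start the flow with the parameters \eqref{Second} from $\Si$, and put
\[
\delta(t)=W_{k+1}(\Si_t)-w_{k+1}(\rho_k(\Si_t)),\qquad \la(t)=\frac1{\rho_k(\Si_t)}.
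\]
At each point $\Psi$ is a convex combination of $Q^{-k}$ and $P^{-k}$. So \eqref{Var-W} and Lemma \ref{Pointwise} give
\[
\dot\delta=\int_{\Si_t}(\la H_k-H_{k+1})\Psi\ge\frac1{k\la^{k-1}}\Big(\la^k|\Si_t|-\int_{\Si_t}H_k\Big).
\]
Proposition \ref{Area}, applied to $\Si_t$, shows that
\[
\int_{\Si_t}H_k=|M|\rho_{k+1}^{n-k}\le|M|\rho_1^{n-k}=\rho_1^{-k}|\Si_t|\le\la^k|\Si_t|.
\]
Thus $\delta$ is non-decreasing. The area element of a spacelike graph is at most $r^n$, so $\rho_1\le\max r$. By Lemma \ref{Collapse},
\[
\delta(0)\le\delta(t)\le W_{k+1}(\Si_t)\le w_{k+1}\big(\max_{\Si_t}r\big)\to0.
\]
This proves $\rho_{k+1}\le\rho_k$ on $\Si$. Applying it with $k-1,\dots,2$ in place of $k$ and using $\rho_2\le\rho_1$, we obtain
\[
\rho_{k+1}\le\rho_k\le\dots\le\rho_1,
\]
which contains all the claimed inequalities.

Slices give equality. Conversely, equality for some $l$ implies $\rho_{k+1}=\rho_k$. Strict $k$-convexity is an open condition, so $\Si$ is then a critical point of $W_{k+1}-w_{k+1}(\rho_k)$. This means $H_{k+1}=\rho_k^{-1}H_k$, and Lemma \ref{Rigidity} gives $\cW=\rho_k^{-1}\id$. On the lift of $\Si$ to $\R^{n,1}$ the vector $b=x-\rho_k\nu$ is therefore constant and fixed by $G$. Since $M$ is compact, $\ip b\cdot$ is bounded on $\bbH^n$, and so $b=0$. Hence $r=\rho_k$ on $\Si$. \qed

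\end{document}
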